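# Malcev completions of Kähler groups with few relations

Claude

*Autonomous unpublished manuscript*

## Introduction.

The real Malcev algebra $\mathcal LG$ of a Kähler group $G$ is presented by $b_1(G)=2q$ generators and $r(G)$ quadratic relations, where $r(G)$ is the rank of the cup product $\bigwedge^2H^1(G;\mathbb R)\to H^2(G;\mathbb R)$. Every presentation of $G$ has at least $r(G)$ relators. J. Amorós proved ([A], Thm. 4.6) that if $G$ has one or two relators and $q>0$, then $\mathcal LG$ is the Malcev algebra of a compact Riemann surface. This note determines how far such a classification extends.

Write $\mathcal L(g_1,\dots,g_k)$ for the Malcev algebra of a product of compact Riemann surfaces of genera $g_i\ge1$. We prove (Thm. 5.1) that a Kähler group with $b_1\ge 20$ and **fewer than $6b_1-30$ relators** has one of the five Malcev algebras
$$\mathcal L(q),\quad \mathcal L(q-1,1),\quad \mathcal L(q-2,2),\quad \mathcal L(q-2,1,1),\quad \mathcal L(q-3,3).$$
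The same holds for every $b_1>0$ if there are **at most 21 relators**. It is enough to impose these bounds on $r(G)$, and in that form both are optimal. Groups of Dimca–Papadima–Suciu type have $r=6b_1-30$, the groups of Schoen surfaces have $r=22$, and none of them has the Malcev algebra of a product of Riemann surfaces.

Earlier classifications concern the case of a single Riemann surface. After [GL] and [G], the infinite one-relator Kähler groups were determined by Biswas–Mj [BM] and Kotschick [Ko]. Kotschick also classified those of deficiency at least two, and showed that the Albanese image is a curve in deficiency one. Beyond that case the closest results are inequalities. Amorós obtained $r\ge 6q-7$ for nonfibered groups ([A], §5), and further bounds are in [Ka]. Causin and Pirola [CP] obtained $r\ge21$ and $r\ge31$ for nonfibered surfaces with $q=4$ and $q=5$.

In §1 we recall the Hodge theory that we need. The proof is organized by the codimension $w$ of the largest pencil in the space of holomorphic 1-forms, and §2 settles $w\le2$. The constant $30$ is decided at $w=3$. For this case we prove in §3 a Castelnuovo–De Franchis theorem for matrices of 1-forms (Thm. 3.1), which is the main new tool. In §4 we estimate $r(G)$ when all pencils are small. The classification is proved in §5, and §6 gives the extremal groups.

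Two points are left open. For $b_1=12,14,16,18$ we locate the threshold only between $6b_1-36$ and $6b_1-30$. Also, when one counts relators of the group rather than of its Lie algebra, we prove that $6b_1-30$ is optimal only up to an additive constant.

## §1. Malcev algebras and cup products

We fix notation, recall some standard results, and give a criterion for recognizing products of Riemann surfaces.

Let $X$ be a connected compact Kähler manifold with Kähler form $\omega$, and let $G=\pi_1X$. Multiplying by $\mathbb P^1$ if necessary, we assume $n=\dim X\ge2$. Put $H=H^1(X;\mathbb R)$ and $V=H^0(X,\Omega^1_X)$, and assume $q=\dim V>0$. Let $K\subset\bigwedge^2H$ be the kernel of the cup product, and let $J\subset H^2(X;\mathbb C)$ be its complexified image.

Since $H^2(G;\mathbb R)$ injects into $H^2(X;\mathbb R)$, the pair $(H,K)$ and the number $r=r(G)=\dim J$ depend only on $G$. If $G$ has a presentation with $t$ generators and $s$ relators, then
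$$r\le b_2(G)\le s-t+2q\le s. \tag{1.1}$$

**Theorem 1.2** ([DGMS], [M]; see [ABCKT], Ch. 3). *The algebra $\mathcal LG$ is the completion of the quotient of the free Lie algebra on $H^*$ by the ideal generated by $K^\perp\subset\bigwedge^2H^*$.*

Thus $\mathcal LG$ and $(H,K)$ determine each other up to isomorphism.

For a 4-form $\alpha$ we abbreviate $\int_X\alpha\wedge\omega^{n-2}$ to $\int\alpha$. For 2-forms or 2-classes put
$$Q(\alpha,\beta)=\int\alpha\wedge\beta,\qquad \langle\alpha,\beta\rangle=Q(\alpha,\bar\beta).$$
On smooth $(2,0)$-forms $\langle\,,\rangle$ is positive definite, and $\|\cdot\|$ denotes its norm. By Stokes' theorem, a holomorphic 2-form which is exact or $\partial$-exact is zero. For $v\in V$ let $e(v)=[i\,v\wedge\bar v]$. Then $Q(e(v),\omega)>0$ if $v\neq0$, and
$$Q(e(v),e(v'))=\|v\wedge v'\|^2. \tag{1.3}$$

The Hodge index theorem says that $Q$ has signature $(1,h^{1,1}-1)$ on real $(1,1)$-classes. In particular, let $\varphi\ne0$ be a real $(1,1)$-class with $Q(\varphi,\varphi)=0$, and let $\gamma\in H^{1,1}(X)$ satisfy $Q(\gamma,\varphi)=0$. Then
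$$\langle\gamma,\gamma\rangle\le0,\quad\text{with equality only if }\gamma\in\mathbb C\varphi. \tag{1.4}$$

**Definition 1.5.** A subspace of $V$ is **isotropic** if the wedge product of any two of its elements is zero. A **pencil** is a maximal isotropic subspace, and its **genus** is its dimension.

Every $v\ne0$ lies in exactly one pencil, namely $\{v':v\wedge v'=0\}$. By the Castelnuovo–De Franchis theorem ([Ca]), a pencil of genus $g\ge2$ equals $f^*H^0(C,\Omega^1_C)$ for a holomorphic map $f$ onto a curve $C$ of genus $g$. A pencil of genus one need not come from a map. In either case, the cup products of two elements of $U\oplus\bar U$ span a line when $U$ is a pencil.

**Lemma 1.6.** *Suppose $V=V_1\oplus\dots\oplus V_k$, with $V_i$ isotropic of dimension $g_i\ge1$. Then $r\le k+4\sum_{i<j}g_ig_j$, and in case of equality $\mathcal LG\cong\mathcal L(g_1,\dots,g_k)$.*

*Proof.* Let $H_i$ be the real part of $V_i\oplus\bar V_i$. The cup product on $H_i$ takes values in a line. It is a symplectic form, because $e(v)\neq0$ for $v\ne0$. Hence $K$ contains the kernel of the cup product of the corresponding product of Riemann surfaces. That kernel has codimension $k+4\sum_{i<j} g_ig_j$. Now apply Thm. 1.2. ∎

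## §2. Cup products along a pencil

Here we compute the part of $J$ contributed by one pencil. This determines $\mathcal LG$ when the pencil has codimension at most two.

Fix a pencil $U$ of genus $g$ and codimension $w=q-g$. Choose $\eta_0\in U\setminus\{0\}$ and put $\varphi=e(\eta_0)$. The rule $[i\,\eta\wedge\bar\eta']=(\eta,\eta')\varphi$ defines a positive definite Hermitian form on $U$. On $V$ we have the Hermitian form
$$B(v,v')=Q(i\,v\wedge\bar v',\varphi)=\langle v\wedge\eta_0,v'\wedge\eta_0\rangle,$$
which is positive semidefinite with kernel $U$. Let $W$ be a complement of $U$ in $V$. Let $I\subset J$ be spanned by the products with one factor in $U\oplus\bar U$. The following count is standard.

**Lemma 2.1.** *We have $Q(I,\varphi)=0$ and $\dim I=4gw+1$.*

*Proof.* A product of three forms of $U\oplus\bar U$ is zero, which gives the first claim. Take an orthonormal basis $\eta_a$ of $U$ and a $B$-orthonormal basis $v_j$ of $W$. Then $I$ is spanned by $\varphi$, the classes $\eta_a\wedge v_j$ and $\eta_a\wedge\bar v_j$, and their conjugates. We have
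$$\langle\eta_a\wedge v_j,\eta_b\wedge v_k\rangle=\delta_{ab}\delta_{jk}=-\langle\eta_a\wedge\bar v_j,\eta_b\wedge\bar v_k\rangle,\qquad \langle\eta_a\wedge\bar v_j,\bar\eta_b\wedge v_k\rangle=0.$$
Different Hodge types are orthogonal. So these $4gw$ classes have nonzero squares and are orthogonal to each other and to $\varphi\ne0$. ∎

If $w\geq1$, then $J_0=\{\alpha\in J:Q(\alpha,\varphi)=0\}$ is a hyperplane of $J$ containing $I$. Therefore
$$r=4gw+2+\delta,\qquad \delta=\dim J_0/I=2\delta^{2,0}+\delta^{1,1}, \tag{2.2}$$
where $\delta^{a,b}$ is the dimension of the part of type $(a,b)$. The $(2,0)$-part of $J_0/I$ is a quotient of $\bigwedge^2W$. The $(1,1)$-part is a quotient of the space of $B$-traceless elements of $W\otimes\bar W$.

**Proposition 2.3.** *If $w\le2$, then $\mathcal LG$ is isomorphic to $\mathcal L(g)$, $\mathcal L(g,1)$, $\mathcal L(g,2)$ or $\mathcal L(g,1,1)$.*

*Proof.* If $w=0$, or if $U$ has an isotropic complement, this follows from Lemma 1.6 and (2.2). So suppose that $w=2$ and no complement is isotropic. Let $v_1,v_2$ be a $B$-orthonormal basis of $W$.

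A relation $v_1\wedge v_2=\xi_1\wedge v_1+\xi_2\wedge v_2$ with $\xi_j\in U$ would give $(v_1-\xi_2)\wedge(v_2+\xi_1)=0$. This is excluded, so $\delta^{2,0}=1$.

If $\delta^{1,1}<3$, some nonzero traceless Hermitian element of $W\otimes\bar W$ has its class in $I$. After diagonalizing and scaling it, we get
$$e(v_1)-e(v_2)=c\varphi+\sum_{j=1}^2\big[i(v_j\wedge\bar\xi_j+\xi_j\wedge\bar v_j)\big],\qquad c\in\mathbb R,\quad \xi_j\in U.$$
Then $e(v_1-\xi_1)-e(v_2+\xi_2)\in\mathbb R\varphi$. Squaring and using (1.3) gives $(v_1-\xi_1)\wedge(v_2+\xi_2)=0$, which is again excluded.

Hence $\delta=5$ and $r=8g+7$. This is the case of equality in Lemma 1.6 for $V=U\oplus\mathbb Cv_1\oplus\mathbb Cv_2$. ∎

## §3. A Castelnuovo–De Franchis theorem for matrices

We show that a matrix version of the equation $u\wedge y=0$ always splits into scalar equations, and apply this to pencils of codimension three. The use of the $\partial\bar\partial$-lemma in Step 2 below is modelled on Green and Lazarsfeld [GL].

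We keep the notation of §2 and assume $g\ge2$, so that $U$ comes from a map $f:X\to C$.

**Theorem 3.1.** *Let $u,y_1,\dots,y_k\in V$ be linearly independent modulo $U$, and let $y$ be the column with entries $y_j$. Let $M$ be a $k\times k$ matrix with entries in $U$ such that*
$$u\wedge y+M\wedge y=0.$$
*Then $PMP^{-1}$ is diagonal for some $P\in GL_k(\mathbb C)$.*

*Proof.* Put $\theta=u\,\mathrm{Id}+M$, so that $\theta\wedge y=0$ and $\theta\wedge\theta=0$. Replacing $y$ by $y+\theta c$ for a suitable $c\in\mathbb C^k$, we arrange that $B(y_j,u)=0$. Replacing $(y,M)$ by $(Py,PMP^{-1})$, we also arrange that the $y_j$ are $B$-orthonormal.

A star will denote the conjugate transpose of a matrix of forms. Write $M=\sum M_a\eta_a$, with $\eta_a$ an orthonormal basis of $U$, and set
$$N=\theta\wedge\theta^*+\theta^*\wedge\theta=\sum_{a,b}[M_a,M_b^*]\,\eta_a\wedge\bar\eta_b,\qquad \gamma=\theta^*\wedge y.$$
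The terms containing $u$ or $\bar u$ cancel in $N$, so $N$ is pulled back from $C$. Its class is $-i\mu\varphi$, where $\mu=\sum_a[M_a,M_a^*]$ has trace zero. Moreover
$$\theta\wedge\gamma=N\wedge y. \tag{3.2}$$

*Step 1: $\gamma$ and $N$ are exact.* Lemma 2.1 and $B(y_j,u)=0$ give $Q(\gamma_j,\varphi)=0$. By (3.2),
$$\sum_j\langle\gamma_j,\gamma_j\rangle=-\int y^*\wedge\theta\wedge\gamma=-\int y^*\wedge N\wedge y=-\operatorname{tr}\mu=0.$$
So (1.4) gives $[\gamma_j]=c_j\varphi$ for some constants $c_j$. Taking classes in (3.2), we find $\varphi\cup\big(c_ju+i(\mu y)_j\big)=0$. The form in parentheses therefore lies in the kernel $U$ of $B$. By the independence hypothesis, $c_j=0$ and $\mu=0$.

Thus $\gamma$ is exact on $X$, and $N$ is exact on $C$. The $\partial\bar\partial$-lemma provides a column $h$ of smooth functions on $X$ and a matrix $\kappa$ of smooth functions on $C$ with
$$\gamma=-\bar\partial\partial h,\qquad N=\bar\partial\partial\kappa.$$

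*Step 2: $\theta\wedge\partial h=\partial\kappa\wedge y$.* The difference of the two sides is $-\partial(\theta h+\kappa y)$. Its $\bar\partial$ is $\theta\wedge\gamma-N\wedge y=0$. So its entries are $\partial$-exact holomorphic 2-forms, and they vanish. Call the common value $\sigma$.

*Step 3: $\sigma=0$.* We have
$$\sum_j\|\sigma_j\|^2=\int\sigma^*\wedge u\wedge\partial h+\int\sigma^*\wedge M\wedge\partial h,$$
and we use a different expression for $\sigma^*$ in each integral.

In the first, substitute $\sigma^*=-\bar\partial h^*\wedge\theta^*$. The form $\theta^*\wedge u\wedge\partial h$ is closed, since its differential is $u\wedge\theta^*\wedge\theta^*\wedge y=0$. By type, $\bar\partial h^*$ may be replaced by $dh^*$ in the integral, which then vanishes by Stokes' theorem.

In the second, substitute $\sigma^*=-y^*\wedge\bar\partial\kappa^*$. The entries of $\bar\partial\kappa^*\wedge M$ are 2-forms pulled back from a curve, so $y^*\wedge\bar\partial\kappa^*\wedge M$ is closed. By type, $\partial h$ may be replaced by $dh$, and this integral vanishes too.

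*Step 4: conclusion.* A 2-form $\tau$ on $C$ pulls back to the class $c_0(\int_C\tau)\varphi$, for a fixed $c_0>0$. Since $\sigma=\partial\kappa\wedge y$ and the $y_j$ are $B$-orthonormal,
$$0=\sum_j\|\sigma_j\|^2=c_0\sum_{j,l}\int_C i\,\partial\kappa_{jl}\wedge\overline{\partial\kappa_{jl}}.$$
Thus $\partial\kappa=0$, and $N$ vanishes as a form.

The forms $\eta_a\wedge\bar\eta_b$ are linearly independent, as one sees by expanding them in powers of $z$ and $\bar z$ for a local coordinate $z$ on $C$. Hence $[M_a,M_b^*]=0$ for all $a,b$. In particular $M_b$ is normal, so it is a polynomial in $M_b^*$ and commutes with every $M_a$. Commuting normal matrices are simultaneously diagonalizable. ∎

**Proposition 3.3.** *If $g\ge2$ and $w=3$, then either $\mathcal LG\cong\mathcal L(g,3)$ or $r\ge12g+6=12q-30$.*

*Proof.* By (2.2) the inequality means $\delta\ge4$, so we may assume $\delta^{2,0}\le1$. The kernel of $\bigwedge^2W\to J_0/I$ then contains a plane. As $\dim W=3$, this plane is spanned by $u\wedge y_1$ and $u\wedge y_2$ for some basis $u,y_1,y_2$ of $W$. Thus
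$$u\wedge y+M\wedge y+\xi\wedge u=0,$$
where the matrix $M$ and the column $\xi$ have entries in $U$. Replacing $y$ by $y-\xi$ removes the last term. By Thm. 3.1 we may then take $M$ diagonal. With $u_j=u+M_{jj}$ we get
$$u_1\wedge y_1=u_2\wedge y_2=0.$$

If $u_1=u_2$, then $u_1,y_1,y_2$ span an isotropic complement of $U$. In that case $\mathcal LG\cong\mathcal L(g,3)$ by Lemma 1.6 and (2.2).

Suppose now that $\eta=u_2-u_1\in U$ is nonzero. Subtracting a multiple of $u_j$ from $y_j$, assume $B(y_j,u_j)=0$. Let $Y_j$ be the span of $y_j$ and $\bar y_j$. From here on we compute in cohomology. As $u_j$ and $y_j$ lie in one pencil, any product of two of $u_j,y_j,\bar u_j,\bar y_j$ is a multiple of $e(u_j)$. Pairing with $\varphi$ shows that
$$Y_j\cdot u_j=Y_j\cdot\bar u_j=0.$$

We claim that $a_1a_2\alpha\beta=0$ for all $a_j\in Y_j$, $\alpha\in U\oplus\bar U$ and $\beta\in H\otimes\mathbb C$. The class $a_1a_2$ annihilates $u_1,u_2,\bar u_1,\bar u_2$, hence also $\eta$ and $\varphi$. This proves the claim when $\beta$ is $u_1$, $\bar u_1$ or an element of $U\oplus\bar U$. If $\beta\in Y_1$, then $a_1\beta$ is a multiple of $u_1\bar u_1$, and
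$$a_2u_1\bar u_1\alpha=a_2(u_2-\eta)(\bar u_2-\bar\eta)\alpha=a_2\eta\bar\eta\alpha=0.$$
The case $\beta\in Y_2$ is symmetric, and the claim follows.

So the four classes $y_1y_2,\ y_1\bar y_2,\ \bar y_1y_2,\ \bar y_1\bar y_2$ are orthogonal to $I$, and in particular lie in $J_0$. They are mutually orthogonal for $\langle\,,\rangle$, with squares $\pm\|y_1\wedge y_2\|^2$. This number is not zero: otherwise $u_1$ and $u_2$ would lie in one pencil, giving $u_1\wedge\eta=0$ and $u_1\in U$. Hence the four classes are independent modulo $I$, and $\delta\ge4$. ∎

## §4. Kähler groups without large pencils

Throughout this section $q\ge3$ and every pencil has genus less than $q/2$. We bound $r$ from below by applying the Hodge index theorem in a well chosen metric on $V$. The metric comes from the minimization method of Kempf and Ness [KN].

Given a basis $v_1,\dots,v_q$ of $V$ and a Hermitian matrix $A$, put $[A]=\sum A_{jk}[i\,v_j\wedge\bar v_k]$. Let $\Theta=[\mathrm{Id}]$.

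**Lemma 4.1.** *The basis can be chosen so that $Q(\Theta,[A])=q\operatorname{tr}A$ for all $A$.*

*Proof.* Start with any basis, and consider $F(A)=Q([A],[A])$ on positive definite matrices of determinant one. Let $\lambda_1\ge\dots\ge\lambda_q$ be the eigenvalues of $A$. After a unitary change to a basis $v'_j$,
$$F(A)=2\sum_{j<k}\lambda_j\lambda_k\|v_j'\wedge v_k'\|^2.$$
Let $l=\lceil q/2\rceil$. There is no isotropic subspace of dimension $l$. By compactness of $U(q)$, there is $c>0$ with $\sum_{k\le l}\|v_1'\wedge v_k'\|^2\ge c$ for all these bases. Since $\lambda_1^{l-1}\lambda_l^{q-l+1}\ge1$, we get
$$F(A)\ge2c\lambda_1\lambda_l\ge2c\lambda_1^{\varepsilon},\qquad\varepsilon=1-\frac{l-1}{q-l+1}>0.$$
Thus $F$ is proper and has a positive minimum. Change the basis so that the minimum is at $\mathrm{Id}$. Differentiating there gives $Q(\Theta,[A])=0$ for traceless $A$. Rescaling the basis completes the proof. ∎

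Declare this basis orthonormal, and also the basis $v_j\wedge v_k$ ($j<k$) of $\bigwedge^2V$. Let $R\ge0$ be the operator on $\bigwedge^2V$ representing $\langle\,,\rangle$. Let $S$ be the operator on Hermitian matrices defined by $\operatorname{tr}(S(A)A')=Q([A],[A'])$. Then
$$S(\mathrm{Id})=q\,\mathrm{Id},\qquad 2\operatorname{tr}R=Q(\Theta,\Theta)=q^2.$$
In the basis of elementary matrices, the entries of the complexification of $S$ are
$$\langle i\,v_a\wedge\bar v_b,\ i\,v_c\wedge\bar v_d\rangle=\langle v_a\wedge v_d,\ v_b\wedge v_c\rangle. \tag{4.2}$$
By the Hodge index theorem, $S\le0$ on traceless matrices, and $S(A)=0$ exactly when $[A]=0$. So $K$ is determined by $\ker R$ and $\ker S$, and
$$r=2\operatorname{rk}R+\operatorname{rk}S.$$

**Lemma 4.3.** *We have $\operatorname{rk}R\ge q^2/4$ and $\operatorname{rk}S\ge1+(q+1)^2/3$.*

*Proof.* Let $v,v'$ be orthonormal and put $\alpha=e(v)+e(v')$. The Hodge index theorem gives
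$$2\|v\wedge v'\|^2=Q(\alpha,\alpha)\le Q(\alpha,\Theta)^2/Q(\Theta,\Theta)=4.$$
Hence $(R\xi,\xi)\le2(\xi,\xi)$ for every decomposable $\xi\in\bigwedge^2V$.

Up to a positive constant, the squared norm of a holomorphic 2-form $\beta$ is the integral over $x\in X$ of $\sum_{a<b}|\beta_x(t_a,t_b)|^2$, where $t_a$ is a unitary frame at $x$. Each functional $\beta\mapsto\beta_x(t_a,t_b)$ on $\bigwedge^2V$ is the inner product with a decomposable vector. So $R$ is an integral of operators $\xi\xi^*$ with $\xi$ decomposable, and therefore
$$\operatorname{tr}R^2\le2\operatorname{tr}R=q^2.$$
The Cauchy–Schwarz inequality gives $\operatorname{rk}R\ge(\operatorname{tr}R)^2/\operatorname{tr}R^2\ge q^2/4$.

By (4.2), $\operatorname{tr}S=-2\operatorname{tr}R=-q^2$ and $\operatorname{tr}S^2=4\operatorname{tr}R^2\le4q^2$. On traceless matrices the eigenvalues of $S$ thus have sum $-q(q+1)$, and the sum of their squares is at most $3q^2$. By Cauchy–Schwarz, at least $(q+1)^2/3$ of them are nonzero. ∎

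Two small values of $q$ need a closer look. For surfaces the next bound follows from [CP], and related estimates are in [CMP]. We give a short proof valid in every dimension.

**Lemma 4.4.** *If $q=5$ and all pencils have genus one, then $r\ge30$.*

*Proof.* Lemma 4.3 gives $\operatorname{rk}R\ge7$, so we must show $\operatorname{rk}S\ge16$. A tangent vector to $\mathbb P(V)$ at a line $\ell$ is a linear map $\psi:\ell\to\ell^\perp$. Take a unit vector $v\in\ell$ and send $\psi$ to
$$\big[i(v\wedge\overline{\psi v}+\psi v\wedge\bar v)\big].$$
This class does not depend on the choice of $v$. It is orthogonal to $e(v)$, and its square $-2\|v\wedge\psi v\|^2$ is negative for $\psi\ne0$. Also $Q(e(v),e(v))=0$ and $Q(e(v),\Theta)\ne0$.

Adding the sections $e(v)$ and $\Theta$, we therefore embed the real bundle $T\mathbb P^4\oplus\mathbb R^2$ in the trivial bundle of rank $\operatorname{rk}S$. A complement has total Stiefel–Whitney class $(1+x)^{-5}=(1+x)^3$, where $x$ generates $H^2(\mathbb P^4;\mathbb Z/2)$. As $x^3\neq0$, its rank is at least $6$. Hence $\operatorname{rk}S\ge8+2+6$. ∎

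**Proposition 4.5.** *If $q=4$, then $r\ge22$. Up to isomorphism, at most one pair $(H,K)$ occurs with $r=22$.*

*Proof.* We use the double cover $SU(4)\to SO(6)$. It identifies $\bigwedge^2V$ with $\mathbb R^6\otimes\mathbb C$, and the decomposable vectors with the null vectors of the complex bilinear form.

Let $D_A$ be the derivation of $\bigwedge^2V$ induced by a Hermitian matrix $A$. Diagonalizing $A$ gives
$$Q(\Theta,[A])=\operatorname{tr}(RD_A),\qquad Q([A],[A])=\operatorname{tr}\big(R(D_A^2-D_{A^2})\big).$$
As $A$ runs over traceless matrices, $D_A$ runs over $i\,\mathfrak{so}(6)$, and $\operatorname{tr}D_A^2=2\operatorname{tr}A^2$. By Lemma 4.1 and the first formula, $R$ is real symmetric. Choose an orthonormal eigenbasis $t_1,\dots,t_6$ of $\mathbb R^6$, with eigenvalues $\rho_j\ge0$. Their sum is $8$. For traceless $A$, write $D_A=i(d_{jk})$ in this basis. Then
$$Q([A],[A])=\operatorname{tr}(RD_A^2)-4\operatorname{tr}A^2=\sum_{j<k}(\rho_j+\rho_k-4)\,d_{jk}^2.$$
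Consequently $r=28-2z-\nu$, where $z$ counts the indices with $\rho_j=0$ and $\nu$ counts the pairs with $\rho_j+\rho_k=4$.

If $\rho_j=\rho_k=0$ with $j\ne k$, the decomposable vector $t_j+it_k$ lies in $\ker R$. This gives a pencil of genus at least two, so $z\le1$. Two disjoint pairs with sum $4$ would force $z\ge2$. Hence, if $\nu\ge4$, all these pairs share one index, and $\nu\le5$.

If $\nu=5$, the eigenvalues are $(3,1,1,1,1,1)$ and $r=23$. Therefore $r\ge22$, with equality only if $z=1$ and $\nu=4$. In that case the eigenvalues are $(4-a,a,a,a,a,4-3a)$, and $z=1$ forces $a=4/3$. This determines $R$ up to $SO(6)$, hence up to $SU(4)$. By (4.2) it also determines $S$, and so $K$. ∎

## §5. Kähler groups with few relations

We now combine the preceding sections. For $q\ge4$ define
$$m(q)=\begin{cases}22,&q=4,\\ 12q-36,&6\le q\le9,\\ 12q-30,&q=5\text{ or }q\ge10.\end{cases}$$

**Theorem 5.1.** *Let $G$ be a Kähler group with $b_1(G)=2q>0$. Assume that $q\le3$ or that $r(G)<m(q)$. The latter holds in particular if $G$ has a presentation with fewer than $m(q)$ relators. Then $\mathcal LG$ is one of the following algebras, with all genera positive:*

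| $\mathcal LG$ | $\mathcal L(q)$ | $\mathcal L(q-1,1)$ | $\mathcal L(q-2,2)$ | $\mathcal L(q-2,1,1)$ | $\mathcal L(q-3,3)$ |
|---|---|---|---|---|---|
| $r(G)$ | $1$ | $4q-2$ | $8q-14$ | $8q-9$ | $12q-34$ |

*Proof.* The statement about relators is (1.1). Suppose that $\mathcal LG$ is not in the list. Let $g$ be the largest genus of a pencil, and put $w=q-g$. Prop. 2.3 gives $w\ge3$, so $q\ge4$. We show that $r\ge m(q)$.

If $w=3$ and $g\ge2$, then $q\ge5$, and $r\ge12q-30$ by Prop. 3.3.

If $g\ge w\ge4$, then $q\ge8$, and (2.2) gives $r\ge16(q-4)+2\ge12q-30$.

In the remaining cases $g<q/2$, so §4 applies. If $q=4$ or $5$, then $g=1$, and we use Prop. 4.5 or Lemma 4.4. If $q\ge6$, Lemma 4.3 gives
$$r\ge2\lceil q^2/4\rceil+\lceil(q+1)^2/3\rceil+1.$$
For $q=6,7,8,9$ the right side is $36,49,60,77$, which is at least $12q-36$. For $q\ge10$ it exceeds $12q-30$ by at least $(5q^2-68q+188)/6>0$. ∎

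Each algebra in the table occurs, and the standard presentation of the corresponding product of surface groups has exactly the indicated number of relators.

**Corollary 5.2.** *Let $G$ be a Kähler group with $b_1(G)>0$ and a presentation with $s$ relators.*

(i) *If $s\le5$, then $\mathcal LG\cong\mathcal L(q)$.*

(ii) *If $s\le21$, the only other possibilities are $\mathcal L(1,1)$, $\mathcal L(2,1)$, $\mathcal L(3,1)$, $\mathcal L(4,1)$, $\mathcal L(2,2)$ and $\mathcal L(1,1,1)$.*

*Proof.* We have $m(q)\ge22$ for all $q\geq4$, so it suffices to read the table. ∎

**Example 5.3.** Let $F$ be free of rank $2q\ge20$, with lower central series $\Gamma_jF$. Let $G$ be its quotient by $s<12q-30$ relators in $\Gamma_2F$ whose classes in $\Gamma_2F/\Gamma_3F\otimes\mathbb R$ are independent. Then $r(G)=s$, so $G$ is not Kähler unless $s$ is one of the five numbers in the table.

## §6. Extremal groups

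We show that the bound on $r(G)$ in Thm. 5.1 is optimal for $q=4$, $q=5$ and $q\ge10$, and within $6$ of the optimum for the other four values.

**Proposition 6.1.** *The fundamental group of a Schoen surface has $q=4$ and $r=22$. Its Malcev algebra is the only nonzero Malcev algebra of a Kähler group with $r\le22$ which is not of the form $\mathcal L(g_1,\dots,g_k)$.*

*Proof.* Schoen surfaces have $q=4$, $p_g=5$, $c_1^2=16$ and no pencil of genus at least two ([Sch], [CMR]). Noether's formula gives $b_2=22$, so $r=22$ by Prop. 4.5. Products of Riemann surfaces with $q=4$ have $r\in\{1,14,18,23,28\}$, so this algebra is not one of theirs.

Conversely, an algebra as in the statement has $q=4$ and $r=22$ by Thm. 5.1. All pencils have genus one by Prop. 2.3, and Prop. 4.5 gives uniqueness. ∎

For $q\ge5$ we use the construction of Dimca, Papadima and Suciu [DPS], as extended by Llosa Isenrich.

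**Theorem 6.2** ([L]). *Let $f_i:C_i\to E$, $i=1,2,3$, be branched coverings of an elliptic curve by curves of genus at least two. Suppose that $f=\sum f_i:C_1\times C_2\times C_3\to E$ is onto on fundamental groups. Then a general fibre of $f$ is a connected smooth projective surface, and its inclusion identifies its fundamental group with $\ker f_*$.*

For $g\ge2$ consider the following surface groups, of genera $g,2,2$:
$$\Sigma_1=\Big\langle x,y,c,c',a_3,b_3,\dots,a_g,b_g\ ;\ [cx^2,y]\,[c',x]\prod_{j=3}^g[a_j,b_j]\Big\rangle,$$
$$\Sigma_d=\big\langle x,y,c,c'\ ;\ [cx^d,y]\,[c',x]\big\rangle,\qquad d=2,3.$$
Let $\psi_i:\Sigma_i\to\mathbb Z^2$ send $x,y$ to the standard basis and the other generators to zero. Put
$$G_g=\{(s_1,s_2,s_3)\in\Sigma_1\times\Sigma_2\times\Sigma_3:\ \psi_1(s_1)+\psi_2(s_2)=\psi_3(s_3)\}.$$

**Proposition 6.3.** *The group $G_g$ is Kähler, with $q=g+3$ and $r\le12q-30$. Its Malcev algebra is not of the form $\mathcal L(g_1,\dots,g_k)$. It has a presentation with at most $12q+s_0$ relators, where $s_0$ is independent of $g$.*

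*Proof.* The $\psi_i$ are onto and correspond to maps of degrees $2,2,3$ to a torus. A map of closed oriented surfaces of degree at least two which is onto on $\pi_1$ is homotopic to a branched covering ([E]). We pull back a complex structure from the torus along these coverings $f_i$, and apply Thm. 6.2 to $f_1,f_2,-f_3$. This gives $G_g=\pi_1X$ for a surface $X\subset C_1\times C_2\times C_3$.

*Generators.* The kernel $\Pi\subset\Sigma_2\times\Sigma_3$ of $G_g\to\Sigma_1$ is generated by the six elements
$$(x,x),\ (y,y),\ (c,1),\ (c',1),\ (1,c),\ (1,c').$$
Indeed, the subgroup they generate maps onto both factors, so it contains the normal closure of $c,c'$ in each factor. The quotient of $\Sigma_d$ by that closure is $F/R_d$, where $F$ is free on $x,y$ and $R_d$ is the normal closure of $[x^d,y]$. Since $R_2R_3=[F,F]$, the group $F$ maps onto the fibre product of $F/R_2$ and $F/R_3$ over $\mathbb Z^2$, as required. Hence $G_g$ is generated by $2g+6$ elements.

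Let $H_i=H^1(\Sigma_i;\mathbb R)$. The quotient of $H_1\oplus H_2\oplus H_3$ by the relations $\psi_1^*\alpha+\psi_2^*\alpha=\psi_3^*\alpha$ injects into $H=H^1(G_g;\mathbb R)$. It has dimension $2g+6$, so it equals $H$.

*Cup products.* The space $K$ contains the kernels $K_i\subset\bigwedge^2H_i$ of the three curves. Modulo $H_1$, the spaces $H_2$ and $H_3$ inject and meet in the plane $P=\psi_2^*H^1(\mathbb Z^2;\mathbb R)$. The line $\bigwedge^2P$ is not in $K_2$, because $f_2$ has nonzero degree. So the sum of the $K_i$ is direct, and
$$r\le\binom{2g+6}2-\left(\binom{2g}2-1\right)-10=12g+6.$$

On a product of Riemann surfaces, two independent 1-classes with zero product come from the same factor. Suppose $(H,K)$ were the pair of such a product. Each $H_i$ has dimension at least four and a cup product of rank at most one, so it would lie in a single factor. The relations $\psi_1^*\alpha+\psi_2^*\alpha=\psi_3^*\alpha$ would then put all three in the same factor, giving $r=1$. This is impossible, since $X\to C_2\times C_3$ is surjective and hence injective on cohomology.

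*Relators.* Define $\hat G$ like $G_g$, with $\Sigma_1$ replaced by $F$. It is a subgroup of a product of finitely presented groups which maps onto every pair of factors, so it is finitely presented ([BHMS]). It does not depend on $g$.

Now replace $\Sigma_1$ by the free group on all its $2g$ generators. The resulting group is a semidirect product of $\Pi$ with that free group. It is obtained from $\hat G$ by adding $2g-2$ generators which commute with $\Pi$, and this takes $6(2g-2)$ relators. One more relator, that of $\Sigma_1$, gives $G_g$. ∎

By Thm. 5.1 it follows that $r(G_g)=m(q)$ for $q=5$ and for all $q\ge10$.

**Remark 6.4.** Even with two relators, the conclusion of Thm. 5.1 does not pass to the group up to commensurability. Put $b_j=a^jba^{-j}$ and
$$G=\langle a,b\ ;\ [b_0,b_1],\ b_3b_2^{-1}b_1b_0^{-1}\rangle.$$
The element $b_2$ commutes with $b_1$ and $b_3$, hence with $b_0$. So $b_0,b_1,b_2$ generate an abelian normal subgroup with infinite cyclic quotient. It follows that
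$$a(z_1,z_2)=(z_1+1,iz_2),\qquad b(z_1,z_2)=(z_1+i,z_2+1)$$
define a faithful free action of $G$ on $\mathbb C^2$, in which $a^4,b_0,b_1,b_2$ generate a lattice of index four. Thus $G$ is the group of a bielliptic surface. It has $\mathcal LG\cong\mathcal L(1)$, but it is virtually $\mathbb Z^4$. Presentations of deficiency zero for groups of this kind are studied by Hillman [H].
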